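\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\B{{\mathbb B}}
\def\X{{\mathsf X}}
\def\Y{{\mathsf Y}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Online Sinkhorn with a fixed batch size]{Online Sinkhorn with a fixed batch size: Convergence for integrable costs and one-pass rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The online Sinkhorn algorithm of Mensch and Peyr\'e solves an entropic optimal transport problem from two streams of samples. Its convergence was known for Lipschitz costs on compact spaces, with batch sizes tending to infinity and constants exponential in the inverse of the regularization parameter $\eps$. We remove these three restrictions. With one sample per step, the potentials converge almost surely in $L^1$ for every nonnegative integrable cost. For bounded Lipschitz costs, one pass over $n$ samples estimates the transport cost with an error of order $\sqrt{\cN/n}$, where $\cN$ is a covering number at scale $\eps$. This matches Stromme's bound for the exact solution of the empirical problem. In the compact case and for any fixed batch size, we also obtain uniform convergence, the rate $n^{-1/2}$ and central limit theorems. We apply the results to the quadratic cost and to unregularized transport.
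\end{abstract}

\maketitle

\section{Introduction}

Entropic optimal transport is a standard way of comparing probability measures in statistics and machine learning, see Cuturi~\cite{Cuturi}, Peyr\'e and Cuturi~\cite{PC} and Nutz~\cite{Nutz}. Its solution is described by two functions, the Schr\"odinger potentials. They solve a nonlinear fixed point equation involving integrals against the two measures. In most applications these measures are only accessible through samples.

The usual method has two stages. One replaces the measures by the empirical measures of $N$ samples, and then solves the discrete problem by Sinkhorn's iteration. Each iteration runs through an $N\times N$ matrix. The statistical error of this method is well understood. Rates of convergence were obtained by Genevay et al.~\cite{GCBCP} and by Mena and Niles-Weed~\cite{MN}. Stromme~\cite{Stromme} showed that, for bounded Lipschitz costs, the error on the transport cost is at most of order $\sqrt{\cN/N}$. Here $\cN$ is the smaller of the covering numbers of the two supports at the scale of the regularization parameter $\eps$. Central limit theorems are proved in~\cite{MN,GLN,GH}.

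A second method treats the samples as they arrive. Stochastic gradient algorithms were proposed by Genevay et al.~\cite{GCPB}. Bercu and Bigot~\cite{BB} analysed them when one measure is discrete, and Bercu et al.~\cite{BBT} used a Fourier parametrization. Karimi et al.~\cite{KHK} studied a damped Sinkhorn iteration driven by an oracle for the logarithm of a marginal density. For two general measures known only by sampling, Mensch and Peyr\'e~\cite{MP} introduced the \emph{online Sinkhorn algorithm}. It replaces each integral in the fixed point equation by an integral against a weighted occupation measure of the past samples. The weight of a new sample is computed from the current potentials, so the scheme is self-interacting. Processing $N$ samples costs about as much as one Sinkhorn iteration on them.

The theory of this algorithm is much less complete. For a Lipschitz cost on a compact space, \cite[Proposition~3]{MP} gives almost sure convergence when the batch sizes tend to infinity fast enough. For a fixed batch size $b$, \cite[Proposition~2]{MP} only gives an asymptotic error of order $b^{-1/2}$. The authors state that convergence cannot be ensured in that case, because the underlying contraction does not hold in a Hilbert norm. They also note that their constants are exponential in $1/\eps$. Wang, Poon and Shardlow~\cite{WPS} corrected the rate announced in~\cite{MP}. For the alternating form of the algorithm, with batches of size $n^{2s}$ at step $n$, they obtain the rate $N^{-s/(2s+1)}$. To our knowledge this is the best available result. It does not reach $N^{-1/2}$, and it does not cover the Gaussian measures used in the experiments of these papers.

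We show that the algorithm does converge with a fixed batch size. With one sample per step, it converges almost surely for every nonnegative integrable cost on Polish spaces (Theorem~\ref{thm:conv}). For bounded Lipschitz costs, it satisfies the same non-asymptotic bound as the exact empirical solution in~\cite{Stromme}, with no exponential factor (Theorem~\ref{thm:rate}). In the compact setting and for any fixed batch size, it converges uniformly and attains the rate $N^{-1/2}$. After averaging, it has the same first order expansion as the empirical solution (Theorem~\ref{thm:clt}).

The first two theorems rest on one observation. With a single sample, the logarithmic increments of the two potentials are given by the \emph{same} function of two variables, sampled in one variable or in the other. In conditional expectation, a step is therefore an exchange between pairs of points. Convex functionals of the error decrease under this exchange, up to a remainder that we can sum. This is a stochastic counterpart of complete accretivity in the sense of B\'enilan and Crandall~\cite{BC}, and it replaces the contraction argument. For steps of order $1/n$, the remainder is summable under an $L\log L$ condition, as in the Kesten--Stigum theorem. That condition holds because the optimal plan has finite entropy. The third theorem uses classical tools of stochastic approximation, which we credit where they appear.

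Section~\ref{sec:results} defines the algorithm and states the three theorems. They are proved in Sections~\ref{sec:conv}, \ref{sec:rate} and~\ref{sec:clt}. Section~\ref{sec:examples} treats the quadratic cost and unregularized transport. Two auxiliary estimates are proved in the appendix.

\section{Assumptions and main results}\label{sec:results}

\subsection{Preliminaries and definitions}

Let $\alpha$ and $\beta$ be probability measures on Polish spaces $\X$ and $\Y$. We write $\alpha(f)=\int f\,d\alpha$, $\<h\>=\int h\,d(\alpha\otimes\beta)$ and $(f\oplus g)(x,y)=f(x)+g(y)$. Throughout the paper, $c:\X\times\Y\to[0,\infty)$ is a Borel function with $\<c\><\infty$. For $\eps\ge0$, let
\[
S_\eps=\inf\Big\{\int c\,d\mu+\eps H(\mu\,|\,\alpha\otimes\beta)\ :\ \mu\text{ is a coupling of }\alpha\text{ and }\beta\Big\},
\]
where $H$ is the relative entropy and the second term is omitted when $\eps=0$.

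We fix $\eps>0$ and set $K=e^{-c/\eps}$. We use the following known result, see~\cite[Section~4]{Nutz}. There is a unique minimizer $\pi$, and there are $f_*\in L^1(\alpha)$ and $g_*\in L^1(\beta)$ such that
\[
k:=\frac{d\pi}{d(\alpha\otimes\beta)}=e^{(f_*\oplus g_*-c)/\eps},\qquad S_\eps=\alpha(f_*)+\beta(g_*).
\]
The potentials are unique up to $(f_*+\tau,g_*-\tau)$, $\tau\in\R$. We normalize them by $\alpha(f_*)=\beta(g_*)$. With $u_*=e^{-f_*/\eps}$ and $v_*=e^{-g_*/\eps}$, the marginal constraints read
\begin{equation}\label{eq:system}
u_*(x)=\int\frac{K(x,y)}{v_*(y)}\beta(dy),\qquad v_*(y)=\int\frac{K(x,y)}{u_*(x)}\alpha(dx).
\end{equation}
When $c$ is bounded, we choose versions for which \eqref{eq:system} holds everywhere. Note that $k>0$ and that $\<k\log k\>\le\<c\>/\eps<\infty$.

Let $(X_i)_{i\ge1}$ and $(Y_i)_{i\ge1}$ be independent i.i.d.\ sequences with laws $\alpha$ and $\beta$. Fix a batch size $b\ge1$, and let $\hat\alpha_n$ and $\hat\beta_n$ be the empirical measures of the samples with indices in $((n-1)b,nb]$. We denote by $\cF_n$ the $\sigma$-field generated by the first $n$ batches. Given deterministic steps $\eta_n\in(0,1/2]$, the \textbf{online Sinkhorn algorithm} starts from $u_0=v_0=1$ and sets
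\begin{equation}\label{eq:algo}
\begin{aligned}
u_{n+1}(x)&=(1-\eta_{n+1})u_n(x)+\eta_{n+1}\int\frac{K(x,y)}{v_n(y)}\hat\beta_{n+1}(dy),\\
v_{n+1}(y)&=(1-\eta_{n+1})v_n(y)+\eta_{n+1}\int\frac{K(x,y)}{u_n(x)}\hat\alpha_{n+1}(dx).
\end{aligned}
\end{equation}
The potentials, the density of the plan and the cost are estimated by $f_n=-\eps\log u_n$, $g_n=-\eps\log v_n$ and
\[
k_n(x,y)=\frac{K(x,y)}{u_n(x)v_n(y)},\qquad
\widehat S_n=\frac1n\sum_{i=0}^{n-1}\big(\hat\alpha_{i+1}(f_i)+\hat\beta_{i+1}(g_i)\big).
\]
After $n$ steps, $N=bn$ samples of each measure have been used. One stores each sample together with the value of $u$ or $v$ at that sample when it arrived. Then \eqref{eq:algo} gives all of $u_0(x),\dots,u_n(x)$ at any point $x$ in $O(N)$ operations, and similarly for $v$. The algorithm needs $O(N)$ memory and computes each $c(X_i,Y_j)$ at most once. The estimator $\widehat S_n$ only uses numbers already computed.

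\subsection{Convergence for integrable costs}

\begin{assumption}\label{ass:steps}
With $\omega(\eta)=\int\min(1,\eta k)\,d\pi$, the steps satisfy
\[
\sum_n\eta_n=\infty\qquad\text{and}\qquad\sum_n\eta_n\,\omega(\eta_n)<\infty.
\]
\end{assumption}

\begin{example}\label{ex:steps}\rm
Suppose that $\sum_n\eta_n=\infty$. Then Assumption~\ref{ass:steps} holds in each of the following cases.
\begin{enumerate}
\item $\eta_n=O(1/n)$, \emph{with no further condition on $c,\alpha,\beta$}. Indeed, we have $\sum_n n^{-1}\min(1,k/n)\le C(1+\log_+k)$, which is $\pi$-integrable.
\item $\eta_n=O(n^{-a})$ with $1/2<a<1$, and $\<k^{1/a}\><\infty$. The corresponding sum is at most $C(1+k^{1/a-1})$.
\item $\sum_n\eta_n^2<\infty$ and $\<k^2\><\infty$, since $\omega(\eta)\le\eta\<k^2\>$. By Lemma~\ref{lem:apriori} below, this covers all bounded Borel costs.
\end{enumerate}
\end{example}

\begin{theorem}\label{thm:conv}
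Let $b=1$ and let Assumption~\ref{ass:steps} hold.

\textbf{A.} There is a real random variable $\tau$ such that, almost surely,
\[
\|f_n-f_*-\tau\|_{L^1(\alpha)}+\|g_n-g_*+\tau\|_{L^1(\beta)}\to0.
\]

\textbf{B.} We have $\E|\widehat S_n-S_\eps|\to0$.
\end{theorem}

\subsection{A non-asymptotic bound}

\begin{assumption}\label{ass:cells}
We have $0\le c\le M\eps$ for some $M\ge1$. Moreover, $\Y$ has a Borel partition into $\cN$ cells such that $|c(x,y)-c(x,y')|\le\eps$ for all $x\in\X$ whenever $y$ and $y'$ belong to the same cell.
\end{assumption}

If $c$ is $L$-Lipschitz in $y$, one may take for $\cN$ the number of balls of radius $\eps/(2L)$ needed to cover $\Y$. By symmetry one may partition $\X$ instead, so only the smaller of the two numbers matters. For $p>0$ we use the generalized relative entropy
\[
\mathcal K(p)=\<k\log(k/p)-k+p\>\ge0.
\]

\begin{theorem}\label{thm:rate}
Let $b=1$ and let Assumption~\ref{ass:cells} hold. Take a constant step $\eta\in(0,1/2]$ and $n\ge M/\eta$. Set
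\[
\lambda=\frac\eta{1-\eta},\qquad \bar p_n=\frac1{n\lambda}\sum_{i=0}^{n-1}\log(1+\lambda k_i),\qquad \Delta=\frac{M^2}{n\eta}+\eta\cN.
\]
Then, for a numerical constant $C$,
\[
\E|\widehat S_n-S_\eps|\le C\eps\Delta\qquad\text{and}\qquad \E[\mathcal K(\bar p_n)]\le C\Delta.
\]
In particular, if $n\ge\max(\cN,4M^2/\cN)$ and $\eta=M/\sqrt{n\cN}$, then
\begin{equation}\label{eq:mid}
\E|\widehat S_n-S_\eps|\le 2CM\eps\sqrt{\cN/n}.
\end{equation}
\end{theorem}

For $0\le c\le1$ we can take $M\eps=\max(1,\eps)$. Up to a factor $2$ in the covering radius, \eqref{eq:mid} is then the bound of~\cite{Stromme} for the exact value of the empirical problem.

\subsection{Uniform convergence and limit theorems}

We define $P\psi(x)=\int k(x,y)\psi(y)\beta(dy)$ and $P^*\varphi(y)=\int k(x,y)\varphi(x)\alpha(dx)$. Let $\alpha_N$ and $\beta_N$ be the empirical measures of the first $N=bn$ samples. Linearizing \eqref{eq:system} with respect to the measures gives the system
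\begin{equation}\label{eq:lin}
\begin{aligned}
\varphi_N+P\psi_N&=-\eps\int k(\cdot,y)(\beta_N-\beta)(dy),\\
\psi_N+P^*\varphi_N&=-\eps\int k(x,\cdot)(\alpha_N-\alpha)(dx).
\end{aligned}
\end{equation}
In the setting of the next theorem, its proof shows that \eqref{eq:lin} has a continuous solution and that $\varphi_N\oplus\psi_N$ is unique. We set $\bar f_n=\frac1n\sum_{i<n}f_i$ and $\bar g_n=\frac1n\sum_{i<n}g_i$.

\begin{theorem}\label{thm:clt}
Let $\X$ and $\Y$ be compact subsets of $\R^d$, let $c$ be Lipschitz, and let $b\ge1$ be any fixed batch size.

\textbf{A.} If $\sum_n\eta_n=\infty$ and $\sum_n\eta_n^2<\infty$, then $\|f_n\oplus g_n-f_*\oplus g_*\|_\infty\to0$ almost surely.

\textbf{B.} There is $\gamma_0>0$ with the following property. Let $\eta_n=\gamma(n+n_0)^{-a}\le1/2$, where either $1/2<a<1$, or $a=1$ and $\gamma>\gamma_0$. Then, for every $p\ge1$,
\[
\E\big[\|f_n\oplus g_n-f_*\oplus g_*\|_\infty^p\big]^{1/p}=O(\sqrt{\eta_n}).
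\]
For $a=1$, the last iterate thus has an error $O(N^{-1/2})$.

\textbf{C.} For these steps with $1/2<a<1$,
\[
\E\big\|\bar f_n\oplus\bar g_n-f_*\oplus g_*-\varphi_N\oplus\psi_N\big\|_\infty=o(N^{-1/2}).
\]
Hence $\sqrt N(\bar f_n\oplus\bar g_n-f_*\oplus g_*)$ converges in law in $C(\X\times\Y)$ to a centered Gaussian field. Moreover, $\sqrt N(\widehat S_n-S_\eps)$ converges in law to a centered Gaussian variable with variance $\mathrm{Var}_\alpha(f_*)+\mathrm{Var}_\beta(g_*)$.
\end{theorem}

The system \eqref{eq:lin} also gives the first order expansion of the empirical potentials, see~\cite[Theorem~2.2]{GLN} for the quadratic cost. The variance in \textbf{C} is the limit variance of the empirical cost~\cite{GH}. So a single pass loses nothing to first order.

\begin{remark}\rm
The norm in Theorem~\ref{thm:clt} controls the oscillations of $f_n-f_*$ and $g_n-g_*$, which are the errors used in~\cite{MP,WPS}. Part \textbf{A} holds for any positive Lipschitz $u_0,v_0$, since it suffices to enlarge $M$ in Lemma~\ref{lem:apriori}. By conditioning on the first iterations, it also covers the random initialization of~\cite{MP} and finitely many steps in $(1/2,1]$.

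Theorems~\ref{thm:conv} and~\ref{thm:rate} are proved for $b=1$ only. Unlike the constant in Theorem~\ref{thm:rate}, the constants in Theorem~\ref{thm:clt} may be exponential in $1/\eps$. We do not treat the alternating form of the updates.
\end{remark}

\section{Proof of Theorem \ref{thm:conv} (Convergence for integrable costs)}\label{sec:conv}

\subsection{The exchange structure}

We measure the errors by
\[
F_n=\log\frac{u_n}{u_*},\qquad G_n=\log\frac{v_*}{v_n},\qquad w_n(x,y)=G_n(y)-F_n(x).
\]
Thus $\eps w_n=f_n\oplus g_n-f_*\oplus g_*$ and $k_n=ke^{w_n}$. Since $K\le1$, an induction gives $2^{-n}\le u_n,v_n\le2^n$. Hence $F_n-F_0$ and $G_n-G_0$ are bounded by $n\log2$, while $F_0\in L^1(\alpha)$ and $G_0\in L^1(\beta)$.

For $b=1$, the recursion \eqref{eq:algo} becomes
\begin{equation}\label{eq:exchange}
F_{n+1}(x)=F_n(x)+J_n(x,Y_{n+1}),\qquad G_{n+1}(y)=G_n(y)-J_n(X_{n+1},y),
\end{equation}
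with the same function $J_n=\log(1-\eta_{n+1}+\eta_{n+1}ke^{w_n})$ in both equations. For a function $\Phi\ge0$, we set $V_n^\Phi=\alpha(\Phi(F_n))+\beta(\Phi(G_n))$. Then
\begin{equation}\label{eq:condexp}
\E[V^\Phi_{n+1}\mid\cF_n]=\<\Phi(F_n+J_n)+\Phi(G_n-J_n)\>.
\end{equation}

We call $\Phi:\R\to[0,\infty)$ \emph{admissible} if it is convex and $C^1$, $|\Phi'|\le1$, and $\Phi'$ is $1$-Lipschitz. The main ingredient is the following pointwise inequality.

\begin{lemma}\label{lem:onestep}
Let $\Phi$ be admissible. Let $F,G\in\R$, $k>0$ and $\eta\in(0,1/2]$ be numbers. Set $w=G-F$, $J=\log(1-\eta+\eta ke^w)$ and $\delta=\Phi'(G)-\Phi'(F)$. Then, for a numerical constant $C$,
\begin{multline*}
\Phi(F+J)+\Phi(G-J)-\Phi(F)-\Phi(G)\\
\le-\eta\delta\,(ke^{w\wedge1}-1)+C\big(\eta^2+\eta k\min(1,\eta k)\big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\Psi(t)=\Phi(F+t)+\Phi(G-t)$. The functions $\Psi$ and $\Psi'$ are $2$-Lipschitz, and $\Psi'(0)=-\delta$. Moreover, $\Psi$ is convex and $\Psi(w-t)=\Psi(t)$. Therefore
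\begin{equation}\label{eq:sym}
\Psi(t)\le\Psi(s)\quad\text{whenever $t$ lies between $s$ and $w-s$.}
\end{equation}
We write $J(z)=\log(1-\eta+\eta ke^z)$, so that $0<J'<1$. We must bound $\Psi(J(w))-\Psi(0)$.

\textbf{Case 1: $\eta k>1/6$.} The number $J(w)-J(0)$ lies between $0$ and $w$. By \eqref{eq:sym},
\[
\Psi(J(w))\le\Psi(J(w)-J(0))+2|J(0)|\le\Psi(0)+2|J(0)|.
\]
Since $-\log2\le J(0)\le\eta k$, we have $|J(0)|\le5\eta k$. Since $\eta\le3\eta k$, we also have $|\eta\delta(ke^{w\wedge1}-1)|\le12\eta k$. Finally $\eta k\le6\eta k\min(1,\eta k)$, which gives the claim.

\textbf{Case 2: $\eta k\le1/6$.} Here $J(1)\le e\eta k<1/2$. If $w\ge1$, then
\[
J(1)\le J(w)\le J(1)+w-1\le w-J(1).
\]
By \eqref{eq:sym}, we thus have $\Psi(J(w))\le\Psi(J(w\wedge1))$ for every $w$. Now $J(w\wedge1)=\log(1+r)$ with $r=\eta(ke^{w\wedge1}-1)\in[-1/2,1/2]$. On this interval, $|\log(1+r)-r|\le r^2$ and $|\log(1+r)|\le2|r|$. Taylor's inequality gives
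\[
\Psi(\log(1+r))\le\Psi(0)-\delta\log(1+r)+\log^2(1+r)\le\Psi(0)-\delta r+6r^2.
\]
We conclude with $r^2\le\eta^2+e^2\eta^2k^2$.
\end{proof}

\begin{corollary}\label{cor:super}
Let $b=1$ and $e_n=C\eta_n\omega(\eta_n)$, for a suitable numerical constant $C$. For every admissible $\Phi$,
\[
\E[V^\Phi_{n+1}\mid\cF_n]\le V^\Phi_n-\eta_{n+1}D^\Phi_n+e_{n+1},
\]
where $D_n^\Phi=\int\big(\Phi'(G_n)-\Phi'(F_n)\big)\big(e^{w_n\wedge1}-1\big)\,d\pi\ge0$.
\end{corollary}

\begin{proof}
We integrate Lemma~\ref{lem:onestep} against $\alpha\otimes\beta$ and use \eqref{eq:condexp}. We split
\[
ke^{w_n\wedge1}-1=k(e^{w_n\wedge1}-1)+(k-1).
\]
The first term produces $D_n^\Phi$. The second contributes $\<(k-1)(\Phi'(G_n)-\Phi'(F_n))\>$, which vanishes because $\pi$ and $\alpha\otimes\beta$ have the same marginals. Finally $\pi(k\ge1/2)\ge1/2$, so $\omega(\eta)\ge\eta/4$ and the term $\eta^2$ is absorbed.
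\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

By Assumption~\ref{ass:steps}, $\sum_ne_n<\infty$. Let $\phi(z)=\sqrt{1+z^2}-1$.

\textbf{Step 1: uniform integrability.} For $R>0$, the function $\Phi_R(z)=\phi((|z|-R)_+)$ is admissible and nonincreasing in $R$. It satisfies
\[
(|z|-R-1)_+\le\Phi_R(z)\le(|z|-R)_+.
\]
We write $V_n^R$ for $V_n^{\Phi_R}$. For fixed $n$, $V_n^R\to0$ almost surely and in mean as $R\to\infty$. By Corollary~\ref{cor:super}, $V_n^R+\sum_{i>n}e_i$ is a nonnegative supermartingale. For $m\in\N$ and $\delta>0$, this gives
\[
\sup_{n\ge m}\E[V_n^R]\le\E[V^R_m]+\sum_{i>m}e_i,\qquad
\P\Big(\sup_{n\ge m}V_n^R>\delta\Big)\le\frac1\delta\Big(\E[V^R_m]+\sum_{i>m}e_i\Big).
\]
We let $R\to\infty$ and then $m\to\infty$. The indices $n<m$ do not contribute to the limit in $R$. We obtain
\begin{equation}\label{eq:ui}
\lim_{R\to\infty}\sup_n\E[V_n^R]=0\qquad\text{and}\qquad\lim_{R\to\infty}\sup_nV_n^R=0\quad\text{a.s.}
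\end{equation}
In particular, almost surely, $(F_n)$ and $(G_n)$ are uniformly integrable under $\alpha$ and $\beta$ respectively.

\textbf{Step 2: convergence along a subsequence.} For $s\in\R$, let $V_n(s)$ be the functional associated with the admissible function $\phi(\cdot-s)$. We apply the Robbins--Siegmund theorem~\cite{RS} to Corollary~\ref{cor:super}. Almost surely, $V_n(s)$ converges for every rational $s$, and $\sum_n\eta_{n+1}D_n^\phi<\infty$. Since $V_n$ is $2$-Lipschitz in $s$, it converges for every real $s$. We fix an outcome with these properties and satisfying \eqref{eq:ui}.

As $\sum_n\eta_n=\infty$, we have $D_n^\phi\to0$ along a subsequence. The function
\[
(F,G)\mapsto(\phi'(G)-\phi'(F))(e^{(G-F)\wedge1}-1)
\]
is continuous and positive off the diagonal. So it has a positive minimum on each compact set $\{|F|\le R,\ |G|\le R,\ |G-F|\ge\delta\}$. Since $F_n$ and $G_n$ are bounded in $L^1(\pi)$, it follows that $w_n\to0$ in $\pi$-measure along the subsequence. As $k>0$, the same holds in $\alpha\otimes\beta$-measure. Uniform integrability then gives $\<|w_n|\>\to0$ along the subsequence. By Jensen's inequality,
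\[
\|F_n-\beta(G_n)\|_{L^1(\alpha)}\le\<|w_n|\>,\qquad\|G_n-\alpha(F_n)\|_{L^1(\beta)}\le\<|w_n|\>.
\]
The sequence $\alpha(F_n)$ is bounded. Along a further subsequence, $F_n$ and $G_n$ therefore converge in $L^1$ to the same constant $s$.

\textbf{Step 3: proof of A.} For this $s$, $V_n(s)$ converges and tends to $0$ along a subsequence. So it tends to $0$. Since $|z|\le\phi(z)+\sqrt{2\phi(z)}$, the whole sequences $F_n$ and $G_n$ converge to $s$ in $L^1$. This is \textbf{A}, with $\tau=-\eps s=-\eps\lim_n\alpha(F_n)$.

\textbf{Step 4: proof of B.} By the first limit in \eqref{eq:ui}, $(w_n)$ is uniformly integrable under $\P\otimes\alpha\otimes\beta$. By \textbf{A}, it tends to $0$ in measure. Hence $\E|w_n(X_{n+1},Y_{n+1})|=\E\<|w_n|\>\to0$. We write
\[
\widehat S_n=\frac1n\sum_{i=1}^n\big(f_*(X_i)+g_*(Y_i)\big)+\frac\eps n\sum_{i=0}^{n-1}w_i(X_{i+1},Y_{i+1}).
\]
In $L^1(\P)$, the first term tends to $S_\eps$ by the law of large numbers and the second tends to $0$. \qed

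\section{Proof of Theorem \ref{thm:rate} (Non-asymptotic bound)}\label{sec:rate}

\subsection{A priori estimates}

\begin{lemma}\label{lem:apriori}
Suppose that $0\le c\le M\eps$, and let $b$ be arbitrary. For $n\in\N\cup\{*\}$, the functions $\log u_n$ and $\log v_n$ have oscillation at most $M$, and
\[
-2M\le\log\big(u_n(x)v_n(y)\big)\le4M\qquad\text{for all }x,y.
\]
Consequently $|w_n|\le6M$, $e^{-5M}\le k,k_n\le e^{2M}$ and $|F_0|,|G_0|\le3M$.
\end{lemma}

\begin{proof}
Each $u_n$ is a positive mixture of the constant $1$ and of the functions $K(\cdot,y)$, which take values in $[e^{-M},1]$. This gives the bound on the oscillation, and the same argument applies to $v_n$. By \eqref{eq:system}, we then have $u_*(x)v_*(y)\in[e^{-2M},e^M]$.

Fix $x,y$ and let $t_n=\sqrt{u_n(x)v_n(y)}$. For all $x',y'$, the numbers $k_n(x,y')$ and $k_n(x',y)$ belong to $[e^{-2M}t_n^{-2},e^Mt_n^{-2}]$. With $\eta=\eta_{n+1}$, \eqref{eq:algo} gives
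\[
(1-\eta)t_n+\eta e^{-2M}/t_n\le t_{n+1}\le(1-\eta)t_n+\eta e^M/t_n.
\]
Since $\eta\le1/2$, the left-hand side is nondecreasing in $t_n$ on $[e^{-M},\infty)$. It equals $e^{-M}$ at $t_n=e^{-M}$. As $t_0=1$, we get $t_n\ge e^{-M}$ by induction. The right-hand side then gives $t_n\le e^{2M}$.

The bounds on $w_n$, $k$ and $k_n$ follow. The normalization of the potentials gives $\alpha(\log u_*)=\beta(\log v_*)\in[-M,2M]$, whence the last bound.
\end{proof}

In the rest of this section, the hypotheses of Theorem~\ref{thm:rate} hold and $C$ denotes a numerical constant. Sums over $i$ run from $0$ to $n-1$. We set
\[
\ell=\log(1+\lambda)=-\log(1-\eta),\qquad j_i=\log(1+\lambda k_i)>0,
\]
so that $J_i=j_i-\ell$. Note that $\eta\le\ell\le\lambda\le2\eta\le1$, $\lambda-\ell\le\lambda^2/2$ and $n\lambda\ge M\ge1$.

By \eqref{eq:exchange}, the increments of $\alpha(\log u_i)$ and $\beta(\log v_i)$ have the same conditional mean $\<J_i\>$. With Lemma~\ref{lem:apriori}, we get
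\begin{equation}\label{eq:flux}
\sum_i\E\<J_i\>=\E[\beta(\log v_n)]=\tfrac12\E\<\log(u_nv_n)\>\in[-M,2M].
\end{equation}

The next lemma is where the covering number enters. Its first assertion follows the covering argument of Stromme~\cite{Stromme}. The second is the estimate that removes the exponential factors.

\begin{lemma}\label{lem:second}
We have $\<k^2\>\le e^2\cN$ and $\sum_i\E\<j_i^2\>\le C\cN n\lambda^2$.
\end{lemma}

\begin{proof}
Let $B_y$ be the cell containing $y$, and set $\theta=e^{-2}$. Cells of measure zero can be ignored, and $\int\beta(B_y)^{-1}\beta(dy)\le\cN$. On one cell, $K(x,\cdot)$ varies by a factor at most $e$, and so do the mixtures $v_i$ and $v_*$. Hence
\begin{equation}\label{eq:harnack}
k(x,y')\ge\theta k(x,y),\qquad k_i(x,y')\ge\theta k_i(x,y)\qquad\text{for }y'\in B_y.
\end{equation}
Integrating the first inequality over $B_y$ gives $k(x,y)\le e^2/\beta(B_y)$. Therefore $\<k^2\>=\int k\,d\pi\le e^2\cN$.

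\textbf{Step 1: a first moment.} For each $y$, \eqref{eq:exchange}, \eqref{eq:flux} and Lemma~\ref{lem:apriori} give
\begin{equation}\label{eq:first}
\sum_i\E\int j_i(x,y)\alpha(dx)=n\ell+\E[\log v_n(y)]\le n\lambda+3M\le4n\lambda.
\end{equation}

\textbf{Step 2: a pointwise drift.} Fix $x$ and $y$. Let
\[
t_i=\log k_i(x,y),\qquad\mathsf j(t)=\log(1+\lambda e^t),\qquad\Lambda(t)=\int_{-\infty}^t\mathsf j(s)ds,
\]
and write $j_i$ for $j_i(x,y)=\mathsf j(t_i)$. The function $\mathsf j$ is increasing and $1$-Lipschitz. By concavity of the logarithm, $\mathsf j(t+s)\le e^s\mathsf j(t)$ for $s\ge0$. Together with \eqref{eq:harnack}, this shows that $j_i(x,y')\ge\theta j_i$ for $y'\in B_y$. Hence
\[
t_{i+1}=t_i+2\ell-j_i(x,Y_{i+1})-j_i(X_{i+1},y)\le t_i+2\ell-\theta j_i\mathbf 1_{\{Y_{i+1}\in B_y\}}.
\]
Since $e^{2\ell}\le4$ and $\theta(1-\theta)\ge1/9$, we have
\begin{align*}
\Lambda(t_i+2\ell)-\Lambda(t_i)&\le2\ell\,\mathsf j(t_i+2\ell)\le8\lambda j_i,\\
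\Lambda(t_i+2\ell)-\Lambda(t_i+2\ell-\theta j_i)&\ge\theta j_i\,\mathsf j(t_i-\theta j_i)\ge j_i^2/9.
\end{align*}
As $\Lambda$ is increasing, it follows that
\[
\E[\Lambda(t_{i+1})\mid\cF_i]\le\Lambda(t_i)+8\lambda j_i-\tfrac19\beta(B_y)j_i^2.
\]

\textbf{Step 3: summation.} We have $\Lambda\ge0$ and $\Lambda(t_0)\le\lambda K(x,y)\le\lambda$. We take expectations, sum over $i$, integrate in $x$ and use \eqref{eq:first}. This gives
\[
\tfrac19\beta(B_y)\sum_i\E\int j_i(x,y)^2\alpha(dx)\le\lambda+32n\lambda^2\le33n\lambda^2.
\]
It remains to divide by $\beta(B_y)$ and to integrate in $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

Let $m_i=\<w_i\>$. Since $w_i$ is a sum of functions of one variable, we also have $m_i=\<kw_i\>$.

\textbf{Step 1: two remainder terms.} We claim that
\begin{equation}\label{eq:rem}
\frac1n\sum_i\E\<kj_i\>\le C\Delta,\qquad\frac1{n\lambda}\E\Big|\sum_i\<J_i\>\Big|\le C\Delta.
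\end{equation}
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:second}, the first quantity is at most $C\lambda\cN$. For the second, we write
\[
\<\log(u_nv_n)\>=\sum_i\Big(\int J_i(x,Y_{i+1})\alpha(dx)+\int J_i(X_{i+1},y)\beta(dy)\Big).
\]
The left-hand side is bounded by $4M$ in absolute value. The $i$-th term on the right has conditional mean $2\<J_i\>$ and conditional variance at most $2\<j_i^2\>$. By Lemma~\ref{lem:second}, the second quantity in \eqref{eq:rem} is at most $2M/(n\lambda)+C\sqrt{\cN/n}$. Finally, $2\sqrt{\cN/n}\le1/(n\eta)+\eta\cN\le\Delta$.

\textbf{Step 2: a lower bound on $m_i$.} We follow the squared distance to the solution, as in the analysis of stochastic gradient methods~\cite{NJLS}. Let $Q_i=\frac12(\alpha(F_i^2)+\beta(G_i^2))$, so that $Q_0\le9M^2$. By \eqref{eq:condexp},
\[
\E[Q_{i+1}\mid\cF_i]-Q_i=\<J_i^2-J_iw_i\>\le\<j_i^2\>+\ell^2-\<j_iw_i\>+\ell m_i.
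\]
We have $j_i\le\lambda ke^{w_i}$, and $z\log z\ge z-1$ for $z>0$. Hence
\[
j_iw_i\ge j_i\log\frac{j_i}{\lambda k}\ge j_i-\lambda k,\qquad\text{so that}\qquad\<j_iw_i\>\ge\<J_i\>-\lambda^2/2.
\]
We sum over $i$ and use $Q_n\ge0$, \eqref{eq:flux} and Lemma~\ref{lem:second}. We get
\[
-\ell\sum_i\E[m_i]\le9M^2+M+C\cN n\lambda^2,
\]
and therefore
\begin{equation}\label{eq:lower}
-\frac1n\sum_i\E[m_i]\le C\Delta.
\end{equation}

\textbf{Step 3: the plan.} Let $p_i=j_i/\lambda$. From $\lambda k_i=e^{j_i}-1\le j_ie^{j_i}$ we get $k/p_i\le e^{j_i-w_i}$. Since $\ell\le\lambda$, we also have $\<p_i\>-1\le\<J_i\>/\lambda$. Thus
\begin{equation}\label{eq:R}
0\le\mathcal K(p_i)\le R_i:=-m_i+\<kj_i\>+\<J_i\>/\lambda.
\end{equation}
By \eqref{eq:rem} and \eqref{eq:lower}, $\frac1n\sum_i\E[R_i]\le C\Delta$. As $\mathcal K$ is convex and $\bar p_n=\frac1n\sum_ip_i$, this proves that $\E[\mathcal K(\bar p_n)]\le C\Delta$.

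\textbf{Step 4: the cost.} By \eqref{eq:R}, $m_i=-R_i+\<kj_i\>+\<J_i\>/\lambda$, with $R_i\ge0$ and $\<kj_i\>\ge0$. So Step 3 and \eqref{eq:rem} give $\E|\frac1n\sum_im_i|\le C\Delta$. Now
\[
\widehat S_n-S_\eps=\frac\eps n\sum_im_i+\frac1n\sum_i\big(f_i(X_{i+1})-\alpha(f_i)+g_i(Y_{i+1})-\beta(g_i)\big).
\]
The last sum is a martingale whose increments are bounded by $2M\eps$, by Lemma~\ref{lem:apriori}. Its contribution to $\E|\widehat S_n-S_\eps|$ is at most $2M\eps/\sqrt n\le\eps\Delta$. This proves the bound on the cost, and \eqref{eq:mid} follows by substitution. \qed

\section{Proof of Theorem \ref{thm:clt} (Uniform rates and limit theorems)}\label{sec:clt}

In this section, $C$ may depend on $c$, $\eps$ and the two spaces. In the proofs of \textbf{B} and \textbf{C}, it may also depend on $p$, $b$ and the parameters of the steps.

\subsection{A contracting norm}

Let $\B=C(\X)\times C(\Y)$, with the norm $\|(F,G)\|=\max(\|F\|_\infty,\|G\|_\infty)$. We also write $\|(F,G)\|_2^2=\alpha(F^2)+\beta(G^2)$. Let
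\[
\B_0=\{(F,G)\in\B:\alpha(F)+\beta(G)=0\},
\]
and let $\Pi$ be the projection onto $\B_0$ along the constant pair $(1,1)$. For $Z=(F,G)$, we set $w_Z(x,y)=G(y)-F(x)$. If $Z\in\B_0$, then $\beta(G)=-\alpha(F)=\<w_Z\>/2$, and so
\begin{equation}\label{eq:equiv}
\tfrac12\|w_Z\|_\infty\le\|Z\|\le\tfrac32\|w_Z\|_\infty,\qquad\|Z\|_2^2\le\<w_Z^2\>\le2\|Z\|_2^2.
\end{equation}
For a continuous function $q$ on $\X\times\Y$, we define $A_q:\B\to\B_0$ by
\[
A_qZ=\Big(-\int q\,w_Z(\cdot,y)\,\beta(dy),\ \int q\,w_Z(x,\cdot)\,\alpha(dx)\Big).
\]
In particular, $A_k(F,G)=(F-PG,\,G-P^*F)$.

\begin{lemma}\label{lem:contract}
Let $0<a_1\le a_2$, $\kappa=a_1/4$ and $\|Z\|_\diamond=\|Z\|_2+\frac{\kappa}{a_2}\|Z\|$. If $a_1\le q\le a_2$ and $0<\eta\le a_1/(4a_2^2)$, then
\[
\|Z-\eta A_qZ\|_\diamond\le(1-\kappa\eta)\|Z\|_\diamond\qquad\text{for all }Z\in\B_0.
\]
In particular, $A_q$ has a bounded inverse on $\B_0$.
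\end{lemma}

\begin{proof}
The scalar product of $Z$ and $A_qZ$ in $L^2(\alpha)\times L^2(\beta)$ is $\<qw_Z^2\>\ge a_1\|Z\|_2^2$. Moreover, $\|A_qZ\|_2^2\le2a_2^2\<w_Z^2\>\le4a_2^2\|Z\|_2^2$. Hence
\[
\|Z-\eta A_qZ\|_2\le(1-a_1\eta/2)\|Z\|_2.
\]
The first component of $Z-\eta A_qZ$ is $(1-\eta\int q\,d\beta)F+\eta\int qG\,d\beta$, and the second one is analogous. Since $\eta a_2\le1$, we get
\[
\|Z-\eta A_qZ\|\le(1-a_1\eta)\|Z\|+a_2\eta\|Z\|_2.
\]
Combining the two bounds gives the inequality. The norms $\|\cdot\|_\diamond$ and $\|\cdot\|$ are equivalent, so the inverse is given by a Neumann series.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

Let $Z_n=\Pi(F_n,G_n)$, so that $w_{Z_n}=w_n$. By \eqref{eq:equiv}, it is enough to study $Z_n$. The functions $\log u_n$ and $\log v_n$ are Lipschitz with the same constant as $c/\eps$. By Lemma~\ref{lem:apriori}, $Z_n$ is bounded, and $k$ and $k_n$ are bounded in Lipschitz norm. These bounds are deterministic and do not depend on $n$ or on the steps.

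For a continuous function $q$, let
\[
\Xi_n(q)=\Big(\int q(\cdot,y)(\hat\beta_n-\beta)(dy),\ -\int q(x,\cdot)(\hat\alpha_n-\alpha)(dx)\Big).
\]
We set $\xi_{n+1}=\Pi\,\Xi_{n+1}(k_n)$ and $\xi^*_{n+1}=\Xi_{n+1}(k)$. These are martingale differences in $\B_0$, bounded in Lipschitz norm. We also set
\[
h(Z)=-A_{q(Z)}Z,\qquad q(Z)=k\,\frac{e^{w_Z}-1}{w_Z},
\]
where the fraction equals $1$ when $w_Z=0$. On bounded sets, $h$ is Lipschitz and $h(Z)=-A_kZ+O(\|Z\|^2)$. Taking logarithms in \eqref{eq:algo} and expanding, we get
\begin{equation}\label{eq:SA}
Z_{n+1}=Z_n+\eta_{n+1}\big(h(Z_n)+\xi_{n+1}\big)+\eta_{n+1}^2r_{n+1},\qquad\|r_{n+1}\|\le C.
\end{equation}

\textbf{Step 1: comparison with a linear chain.} As in Tsitsiklis~\cite{Tsitsiklis}, we subtract an auxiliary chain driven by the same noise. Let
\[
U_0=0,\qquad U_{n+1}=(1-\eta_{n+1})U_n+\eta_{n+1}\xi_{n+1},\qquad Z'_n=Z_n-U_n.
\]
Each $U_n$ is a convex combination of $0,\xi_1,\dots,\xi_n$. So $Z_n'$ stays in a ball of $\B_0$ that does not depend on the steps. We choose $a_1,a_2>0$ such that $a_1\le q(Z)\le a_2$ on this ball. By \eqref{eq:SA},
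\[
Z'_{n+1}=Z'_n+\eta_{n+1}h(Z'_n)+\eta_{n+1}\big(U_n+h(Z_n)-h(Z'_n)\big)+\eta_{n+1}^2r_{n+1}.
\]
Since $\eta_n\to0$, Lemma~\ref{lem:contract} gives, for all large $n$,
\begin{equation}\label{eq:compare}
\|Z'_{n+1}\|_\diamond\le(1-\kappa\eta_{n+1})\|Z'_n\|_\diamond+C\eta_{n+1}\big(\|U_n\|+\eta_{n+1}\big).
\end{equation}

\textbf{Step 2: proof of A.} By Lemma~\ref{lem:mart} and Doob's inequality, the series $\sum_i\eta_i\xi_i$ converges almost surely in $\B$. Its tails $T_n=\sum_{i>n}\eta_i\xi_i$ tend to $0$ and satisfy
\[
U_{n+1}+T_{n+1}=(1-\eta_{n+1})(U_n+T_n)+\eta_{n+1}T_n.
\]
Lemma~\ref{lem:gronwall} \textbf{A} gives $U_n\to0$ almost surely. The same lemma applied to \eqref{eq:compare} gives $Z_n'\to0$. Hence $Z_n\to0$ almost surely.

\textbf{Step 3: proof of B.} We take $\gamma_0=\max(1,1/(2\kappa))$, and we may assume that $p>2d$. The variable $U_n$ is a linear combination of the $\xi_i$ with deterministic coefficients. The sum $\sigma_n^2$ of their squares satisfies $\sigma_{n+1}^2\le(1-\eta_{n+1})\sigma_n^2+\eta_{n+1}^2$. By Lemma~\ref{lem:gronwall} \textbf{B}, $\sigma_n^2=O(\eta_n)$. Lemma~\ref{lem:mart} then gives $\E[\|U_n\|^p]^{1/p}=O(\sqrt{\eta_n})$. We take $L^p(\P)$ norms in \eqref{eq:compare} and apply Lemma~\ref{lem:gronwall} \textbf{B} again. This yields
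\begin{equation}\label{eq:moments}
\E[\|Z_n\|^p]^{1/p}=O(\sqrt{\eta_n}).
\end{equation}

\textbf{Step 4: the averaged potentials.} We use the decomposition of Polyak and Juditsky~\cite{PJ}. By \eqref{eq:SA},
\[
A_kZ_i=\xi^*_{i+1}+\frac{Z_i-Z_{i+1}}{\eta_{i+1}}+(\xi_{i+1}-\xi^*_{i+1})+O\big(\|Z_i\|^2+\eta_{i+1}\big).
\]
We sum over $0\le i<n$ and estimate the expected norms of the last three sums. First,
\[
\sum_{i=0}^{n-1}\frac{Z_i-Z_{i+1}}{\eta_{i+1}}=\frac{Z_0}{\eta_1}-\frac{Z_n}{\eta_n}+\sum_{i=1}^{n-1}\Big(\frac1{\eta_{i+1}}-\frac1{\eta_i}\Big)Z_i,
\]
which contributes $O(n^{a/2})$ by \eqref{eq:moments}. Next, $\xi_{i+1}-\xi^*_{i+1}=\Pi\,\Xi_{i+1}(k_i-k)$ has uniform norm at most $C\|Z_i\|$ and Lipschitz constant at most $C$. Its $\frac12$-H\"older norm is thus at most $C\|Z_i\|^{1/2}$. By Lemma~\ref{lem:mart} and \eqref{eq:moments}, these terms contribute $O(n^{1/2-a/4})$. The last terms contribute $O(n^{1-a})$. Since $1/2<a<1$, all three contributions are $o(\sqrt n)$. With $\bar Z_n=\frac1n\sum_{i<n}Z_i$ and $\zeta_n=\frac1n\sum_{i=1}^n\xi_i^*$, we have shown that
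\begin{equation}\label{eq:expansion}
\E\|A_k\bar Z_n-\zeta_n\|=o(n^{-1/2}).
\end{equation}
The system \eqref{eq:lin} is exactly $A_k(-\varphi_N,\psi_N)=\eps\zeta_n$. By Lemma~\ref{lem:contract}, it has a solution which is unique modulo $(1,1)$, and $\varphi_N\oplus\psi_N=\eps\,w_{A_k^{-1}\zeta_n}$. Applying $A_k^{-1}$ in \eqref{eq:expansion} gives the expansion in \textbf{C}.

The $\xi_i^*$ are i.i.d., centered and bounded in Lipschitz norm on compact subsets of $\R^d$. Such variables satisfy the central limit theorem in $\B$ by the theorem of Jain and Marcus~\cite{JM}. The convergence in law of the potentials follows.

\textbf{Step 5: the cost.} We have
\[
\widehat S_n=\alpha_N(f_*)+\beta_N(g_*)+\eps\<w_{\bar Z_n}\>+\frac\eps n\sum_{i<n}\big(\hat\alpha_{i+1}\otimes\hat\beta_{i+1}-\alpha\otimes\beta\big)(w_i).
\]
The last sum is a martingale, with variance $O(n^{1-a})=o(n)$ by \eqref{eq:moments}. The $\alpha$-integral of the first component of $A_k\bar Z_n$ is $-\<w_{\bar Z_n}\>$, while that of $\zeta_n$ is zero. So \eqref{eq:expansion} gives $\E|\<w_{\bar Z_n}\>|=o(n^{-1/2})$. Hence
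\[
\widehat S_n-S_\eps=(\alpha_N-\alpha)(f_*)+(\beta_N-\beta)(g_*)+o_{\P}(N^{-1/2}),
\]
and the classical central limit theorem concludes the proof. \qed

\section{Examples}\label{sec:examples}

\subsection{The quadratic cost}

Let $\X=\Y=\R^d$ and $c(x,y)=|x-y|^2$. Take $b=1$ and $\eta_n=1/(n+1)$. The algorithm is then a plain average over its own past,
\[
u_n(x)=\frac1{n+1}\Big(1+\sum_{i=1}^n\frac{e^{-|x-Y_i|^2/\eps}}{v_{i-1}(Y_i)}\Big),
\]
with the symmetric formula for $v_n$. Theorem~\ref{thm:conv} and Example~\ref{ex:steps} give the following result.

\begin{corollary}
If $\alpha$ and $\beta$ have finite second moments, then for every $\eps>0$ we have $f_n\oplus g_n\to f_*\oplus g_*$ in $L^1(\alpha\otimes\beta)$ almost surely, and $\E|\widehat S_n-S_\eps|\to0$.
\end{corollary}

When $\alpha$ and $\beta$ are nondegenerate Gaussian measures, $\pi$ is a nondegenerate Gaussian measure~\cite{JMPC}. If $\rho_1,\dots,\rho_d<1$ are its canonical correlations, then $\<k^2\>=\prod_i(1-\rho_i^2)^{-1}<\infty$. In that case the conclusion holds for all steps with $\sum_n\eta_n=\infty$ and $\sum_n\eta_n^2<\infty$.

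\subsection{Unregularized transport}

Since Theorem~\ref{thm:rate} has no exponential factor, $\eps$ can be a negative power of the sample size.

\begin{corollary}
Let $\Y\subset[0,1]^d$, and let $0\le c\le1$ be $L$-Lipschitz in its second variable. Given $n\ge2^{d+2}$, run $n$ steps with $b=1$, $\eps=n^{-1/(d+2)}$ and the constant step $\eta=\eps^d/2$. Then, for a constant $C$ depending only on $d$ and $L$,
\[
\E|\widehat S_n-S_0|\le Cn^{-1/(d+2)}\log n.
\]
\end{corollary}

\begin{proof}
Assumption~\ref{ass:cells} holds with $M=1/\eps$ and $\cN\le C\eps^{-d}$. We have $n\eta=\eps^{-2}/2\ge M$ and $\Delta\le C$. So Theorem~\ref{thm:rate} gives $\E|\widehat S_n-S_\eps|\le C\eps$.

To compare $S_\eps$ with $S_0$, we use a block approximation as in~\cite{GCBCP}. Given any coupling $(X,Y)$, draw $Y'$ from $\beta$ conditioned on the cell $B_Y$. Then $(X,Y')$ is a coupling and $c(X,Y')\le c(X,Y)+\eps$. Its density with respect to $\alpha\otimes\beta$ is at most $1/\beta(B_y)$, so its relative entropy is at most $\log\cN$. Hence $0\le S_\eps-S_0\le\eps(1+\log\cN)$.
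\end{proof}

The exponent $1/(d+2)$ is the one obtained in~\cite{Stromme} from the exact empirical entropic cost. Here it is reached in one pass. We do not claim that it is optimal among all estimators.

\appendix

\section{A martingale inequality and a discrete Gronwall lemma}

We denote by $\|\cdot\|_{1/2}$ the $\frac12$-H\"older norm on $\B$, which includes the uniform norm. The first lemma is a form of Kolmogorov's criterion.

\begin{lemma}\label{lem:mart}
Let $\X,\Y\subset\R^d$ be compact and let $p>2d$. There is a constant $C$ such that, for all martingale differences $\chi_1,\dots,\chi_n$ in $\B$,
\[
\E\Big[\Big\|\sum_{i=1}^n\chi_i\Big\|^p\Big]^{2/p}\le C\sum_{i=1}^n\E\big[\|\chi_i\|_{1/2}^p\big]^{2/p}.
\]
\end{lemma}

\begin{proof}
Let $\sigma^2$ be the sum on the right, and let $W$ be one component of $\sum_i\chi_i$. By the inequalities of Burkholder and Minkowski,
\[
\|W(x)\|_{L^p(\P)}\le C\sigma,\qquad\|W(x)-W(x')\|_{L^p(\P)}\le C\sigma|x-x'|^{1/2}.
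\]
For $m\ge0$, choose a $2^{-m}$-net of the domain of $W$ with at most $C2^{md}$ points. For $m\ge1$, link each point to a nearest point of the previous net. The largest increment of $W$ along the links of level $m$ has $L^p(\P)$ norm at most $C\sigma2^{md/p-m/2}$. These bounds are summable, and $W$ is continuous, which proves the claim.
\end{proof}

The second lemma goes back to Chung~\cite{Chung}. We prove it by comparison with an explicit supersolution, as in~\cite[Lemma~4.3]{ABCK}.

\begin{lemma}\label{lem:gronwall}
Let $\rho>0$, $\eta_n\to0$ and $\sum_n\eta_n=\infty$. Let $x_n,y_n\ge0$ satisfy $x_{n+1}\le(1-\rho\eta_{n+1})x_n+\eta_{n+1}y_n$ for all large $n$.

\textbf{A.} If $y_n\to0$, then $x_n\to0$.

\textbf{B.} Let $\eta_n=\gamma(n+n_0)^{-a}$ and $y_n=O(\eta_n^s)$ for some $s>0$. If $0<a<1$, or if $a=1$ and $\rho\gamma>s$, then $x_n=O(\eta_n^s)$.
\end{lemma}

\begin{proof}
\textbf{A.} Fix $\delta>0$. For large $n$, we have $y_n\le\rho\delta$ and therefore $(x_{n+1}-\delta)_+\le(1-\rho\eta_{n+1})(x_n-\delta)_+$. Hence $\limsup_nx_n\le\delta$.

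\textbf{B.} We have $\eta_{n+1}^s\ge\eta_n^s(1-sa/(n+n_0))$. So there is $\rho'<\rho$ such that $\eta_{n+1}^s\ge(1-\rho'\eta_{n+1})\eta_n^s$ for large $n$. If $y_n\le C\eta_n^s$ and $C'\ge C/(\rho-\rho')$, then for large $n$
\[
(1-\rho\eta_{n+1})C'\eta_n^s+\eta_{n+1}y_n\le C'\eta_{n+1}^s.
\]
We choose $C'$ so that $x_n\le C'\eta_n^s$ at one large index, and conclude by induction.
\end{proof}

\end{document}
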